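# The Accessible Capacity of Secondary Users: Exact Without Interference Margin, Uncomputable With It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ma, Lin and Bai defined the accessible capacity of a Gaussian interference channel whose primary encoder is a fixed generalized trellis code (GTC), and bounded it from above and below. We close the gap between their bounds. For every primitive GTC and all channel gains, we determine the accessible capacity when there is no interference margin. The primary receiver must in effect decode the secondary signal, modulo a linear space of perturbations that leave its decisions unchanged. For finite secondary alphabets, the $k$-stage version of our formula has error $O(1/k)$, and for block codes it is exact at $k=1$. We then show that no computable formula extends to non-trivial margins. No algorithm approximates the accessible capacity there, even for fixed gains, non-catastrophic primitive GTCs and arbitrarily small error requirements.

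**Index Terms:** Accessible capacity, computability, Gaussian interference channel, generalized trellis code, interference margin, superposition coding.

## I. Introduction

### A. Gaussian Interference Channel with a Fixed Primary Encoder

In the model of Huang, Ma, Lin and Bai [1], a primary pair (Users A and B) shares the channel

$$Y_1=X_1+a_{21}X+Z_1,\qquad Y_2=a_{12}X_1+X+Z_2 \tag{1}$$

with a secondary pair (Users C and D). Here $X$ is the secondary signal and the noises are white with unit variance. The primary encoder cannot be changed. The *accessible capacity* $C_a$ is the largest reliable secondary rate at which User B can still meet a symbol error requirement $\varepsilon$.

The main theorem of [1] concerns finite secondary alphabets and no interference margin. It states that $C_L\le C_a\le C_U$, where

$$C_L=\lim_{N}\frac1{nN}\max_{p(x)}\min_{s_0}\min_{i=1,2}I(X;Y_i|s_0),\qquad C_U=\lim_N\frac1{nN}\max_{p(x)}\max_{s_0}I(X;Y_2|s_0).$$

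The transmission has $N$ stages of dimension $n$, and $s_0$ is the initial trellis state. The bounds meet under a strong interference condition. But $C_U$ ignores the primary requirement, and we know of no converse for this model that uses it.

### B. Related Works

The Gaussian channel with a mean-square error constraint at an unintended receiver was solved by Bustin and Shamai [2]. The closest later model is bistatic sensing and communication, in which one receiver estimates an i.i.d. state. Jiao *et al.* [3] gave a multi-letter expression and a superposition bound, and proved that bound tight for degraded channels. Peng *et al.* [4] treated products of degraded channels and vector Gaussian channels with Gaussian states. The two links in (1) have memory and non-Gaussian interference, and in general neither is a degraded version of the other.

Uncomputability is known for finite state channels with input-driven states [5], and for Gaussian networks with many relays or users [6]. The paper [6] also reviews recent results for discrete multi-user channels. Our reduction starts from the permutation tests of Bowen, Chapman, Lubotzky and Vidick [7], [8], which have also been applied to quantum capacity [9].

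### C. Structure and Notations

1. Sec. II gives the model.
2. Sec. III-A determines $C_a$ without interference margin (Theorem 1).
3. Sec. III-B proves that $C_a$ is uncomputable when a margin is allowed (Theorem 2).
4. Sec. IV applies Theorem 1 to the five codes studied in [1], and Sec. V concludes.

The Appendix states the three external theorems that we use. We write $[m]=\{1,\dots,m\}$. Logarithms are binary unless stated otherwise. Symbols introduced in Sec. III-B are local to it.

## II. Basic Definitions and Problem Statements

### A. Interference-Free AWGN Channels

A GTC is a time-invariant trellis with finite state set $\mathcal S$ and branch set $\mathcal B$. Each state emits $M$ branches, labelled by distinct inputs and by distinct signals in $\mathbb R^n$. We absorb the factor $\sqrt{P_1}$ into the signals. Their average energy is the same from every state. The inputs $U_t$ are independent and uniform, and $Y=X_1+Z_1$ is the interference-free output.

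**Definition 1.** A GTC is *primitive* if, for some $\ell\ge1$, every state leads to every state in exactly $\ell$ stages. It is *observable* if, for some $\rho$, the signals at stages $t-\rho,\dots,t+\rho$ determine the branch at stage $t$.

Block codes and minimal convolutional encoders have both properties. An observable GTC is non-catastrophic. All GTCs in this paper are primitive.

Let $I$ be an interval of at least $\ell$ stages, let $w\in(\mathbb R^n)^I$, and let $\vartheta\ne0$ be a nonnegative matrix on $\mathcal S\times\mathcal S$. Give a path from $s$ to $s'$ with signals $c_t$ the weight

$$\vartheta(s,s')\prod_{t\in I}e^{-\|w_t-c_t\|^2/2}.$$

Let $p_t^\vartheta(\cdot|w)$ be the resulting law of the input at stage $t$, and let $A_t^\vartheta(w)$ be its set of maximizers.

Let $\mathcal T$ be the linear space of two-sided sequences $y$ with $\sup_m m^{-1}\sum_{|t|\le m}\|y_t\|<\infty$. The stationary version of $Y$ lies in $\mathcal T$ almost surely. Finite sequences are extended by zeros.

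**Lemma 1.**

(a) For $y\in\mathcal T$, the law $p_t^\vartheta(\cdot|y_I)$ tends to a limit $p_t(\cdot|y)$ as $I\uparrow\mathbb Z$, uniformly in $\vartheta$. For each $I$ there is a positive $\vartheta$, depending only on $y$ outside $I$, with $p_t(\cdot|y)=p_t^\vartheta(\cdot|y_I)$ for all $t\in I$.

(b) In a transmission of length $N\to\infty$, the average $N^{-1}\sum_t(1-\max_u p_t(u|Y))$ tends in probability to a constant $\varepsilon_{\min}$. If estimates $\hat U_t$ are computed from $Y$ and independent randomness, their error rate minus $N^{-1}\sum_t(1-p_t(\hat U_t|Y))$ tends to zero in probability.

*Proof.* Consider a block of $\ell$ stages on which $\|y_t\|\le R$. Its transfer matrix is positive, and the ratios of its entries are at most some $\Gamma(R)$. Given its final state, the path is a Markov chain, and any two rows of its kernel across the block have ratio at least $\Gamma^{-2}$.

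So each such block contracts by $1-\Gamma^{-2}$ the influence, in total variation, of a state on its left upon the path on its right. The same holds with left and right exchanged. For a suitable $R$, a sequence in $\mathcal T$ has infinitely many such blocks on both sides. A larger interval induces boundary weights on a smaller one, so the convergence in (a) follows. After normalization these weights are bounded below, because of the $\ell$ adjacent stages on each side. Any limit point serves as $\vartheta$.

For (b), the contraction shows that both the true posterior and $p_t(\cdot|Y)$ are approximated, in mean and on average over $t$, by one function of a long window around $t$. The ergodic theorem gives the first claim. The contraction also makes distant inputs nearly independent given $Y$. Hence the conditional variance of the error rate vanishes, which gives the second claim. ∎

Thus $\varepsilon_{\min}$ is the least requirement that can be met without interference. We write $A_t(y)$ for the set of maximizers of $p_t(\cdot|y)$.

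### B. Gaussian Interference Channels

User C sends a codeword $X\in\mathcal X^N$ with $\mathbf E\|X\|^2\le nNP_2$, where $P_2>0$. The alphabet $\mathcal X$ is either $\mathbb R^n$ or a finite subset on which the power constraint can be met.

**Definition 2** ([1]). A rate is *accessible* if, along some sequence of secondary codes approaching that rate, two conditions hold:

- User D's error probability vanishes.
- User B has decoders whose symbol error rate has limit superior in probability at most $\varepsilon$.

The supremum of the accessible rates, in bits per dimension, is $C_a$.

We say that there is *no interference margin* if $\varepsilon=\varepsilon_{\min}$. This is the case $\delta_1=1$ of [1], with the margin measured for the best primary decoder. If $a_{21}=0$, the primary requirement does not constrain User C. We therefore assume $a_{21}\ne0$.

## III. Determination of the Accessible Capacity

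### A. Removal of Interference Margin

**Definition 3.** A sequence $D\in\mathcal T$ is *harmless* if $A_t(y)\cap A_t(y+D)\ne\emptyset$ for all $y\in\mathcal T$ and all $t$. Let $\mathcal K$ be the set of harmless sequences and $\mathcal K_k$ the set of their restrictions to $[k]$. Let $\mathcal N_k\subseteq\mathcal K_k$ consist of the harmless sequences supported in $[k]$.

Having a common maximizer is a closed condition. Lemma 1(a) therefore gives the following criterion.

> **(L)** A sequence $D\in\mathcal T$ is harmless if, for every $y\in\mathcal T$, every $t$, and a sequence of intervals $I\uparrow\mathbb Z$, there are $\vartheta,\vartheta'$ with $A_t^\vartheta(y_I)\cap A_t^{\vartheta'}(y_I+D_I)\ne\emptyset$.

**Lemma 2.** The set $\mathcal K$ is a shift-invariant linear space. There is $\mu\ge0$ such that, for all $k$, every word of $\mathcal K_k$ that vanishes on its first and last $\mu$ stages lies in $\mathcal N_k$.

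*Proof.* Shift invariance is clear. Call two inputs $u,u'$ equivalent if $p_0(u|\cdot)\equiv p_0(u'|\cdot)$. Each $A_t(y)$ is a union of equivalence classes.

The probabilities of two inequivalent inputs differ at some $y^*$. By Lemma 1(a), they differ at every $y$ that agrees with $y^*$ on a long enough window. They are also analytic in any finite set of coordinates. Hence there is $m_0$ with the following property.

> **(G)** If $I\supseteq[t-m_0,t+m_0]$ and $y$ is fixed outside $I$, then $A_t(y)$ is a single class for almost every $y_I$.

*Sums.* Clearly $-\mathcal K=\mathcal K$. Let $D,D'\in\mathcal K$. If $A_t(y+D)$ is a single class, it lies in both $A_t(y)$ and $A_t(y+D+D')$. By (G) and closedness, $D+D'\in\mathcal K$.

*Multiples.* Fix $D\in\mathcal K$ and $I\supseteq[-m_0,m_0]$. Let $\Lambda$ be the set of real $\lambda$ for which some positive $\vartheta$ satisfies

$$A_0(w)\subseteq A_0^\vartheta(w+\lambda D_I)$$

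for every $w\in(\mathbb R^n)^I$ such that $A_0(w)$ is a single class. Integer multiples of $D$ are harmless, so Lemma 1(a) gives $\mathbb Z\subseteq\Lambda$. The set $\Lambda$ is first-order definable in the real field with exponentiation. By Theorem A of the Appendix, it contains a half-line.

Every real $\lambda$ is thus a difference of two elements of $\Lambda$. By (G) and closedness, there are $\vartheta,\vartheta'$ such that $A_0^\vartheta(w)$ meets $A_0^{\vartheta'}(w+\lambda D_I)$ for all $w$. The same holds for the shifts of $D$, so (L) gives $\lambda D\in\mathcal K$.

*Finite memory.* This step is a standard argument of Willems [10]. The spaces $\{v\in\mathbb R^n:(0,\dots,0,v)\in\mathcal K_k\}$ decrease with $k$, so they are constant for $k\ge\mu+1$, for some $\mu$.

We claim that a word of length $k\ge\mu+1$ lies in $\mathcal K_k$ if all its subwords of length $\mu+1$ lie in $\mathcal K_{\mu+1}$. By induction, its first $k-1$ entries agree with those of an element of $\mathcal K_k$. The difference is $(0,\dots,0,v)$, and its last $\mu+1$ entries form a word of $\mathcal K_{\mu+1}$. By the choice of $\mu$, the difference lies in $\mathcal K_k$, which proves the claim.

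Now extend by zeros a word of $\mathcal K_k$ that vanishes on its first and last $\mu$ stages. By the claim, it agrees on every window with some harmless sequence. By (L), it is harmless. ∎

**Lemma 3.** Let the GTC be observable. Then $D\in\mathcal T$ is harmless if and only if $\langle D,c-c'\rangle=0$ for the signals $c,c'$ of any two paths over a common interval with common end states. Moreover,

$$\mathcal N_k=\{d:\langle d,c\rangle\text{ is the same for all paths of length }k\}. \tag{2}$$

One may take $\mu=\ell$ in Lemma 2, and $\mu=0$ if there is only one state.

*Proof.* If the condition holds, then $\langle D_I,c\rangle$ depends only on the end states. The shift by $D_I$ can then be absorbed into $\vartheta$, and (L) applies.

Conversely, let $D$ be harmless, and take two paths with common end states. Extend their interval by $\ell+2\rho+1$ stages on each side, obtaining $I$. Let $\mathcal Q$ be the convex hull of the signals of all paths on $I$.

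Fix an extreme point of the set of signal words of length $2\rho+1$. Let $\mathcal Q_0$ be the face of $\mathcal Q$ on which both end windows carry this word. By primitivity, the two paths have identical extensions with signals in $\mathcal Q_0$. It therefore suffices to show that $D_I$ is orthogonal to each edge $[c,c']$ of $\mathcal Q_0$.

By observability, all paths with signals in $\mathcal Q_0$ use the same branches at the centres of the end windows. Between these centres, the path is determined by its signal. So a positive $\vartheta$ gives all signals in $\mathcal Q_0$ the same total boundary weight. Also, the inputs of $c$ and $c'$ differ at some stage $t$ between the centres.

Let $w_0$ expose the edge, put $w=\beta w_0+\lambda(c'-c)$, and let $\beta\to\infty$. The law of the signal tends to the law on the signals $c''$ of the edge that is proportional to

$$\exp\{\lambda\langle c'-c,c''\rangle-\|c''\|^2/2\}.$$

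Let $A(\lambda)$ be the set of most probable inputs at stage $t$ under this law. Adding $D_I$ to $w$ adds $\lambda_0=\langle D_I,c'-c\rangle/\|c'-c\|^2$ to $\lambda$. Hence $A(\lambda)$ meets $A(\lambda+\lambda_0)$ for every $\lambda$.

The exponents $\langle c'-c,c''\rangle$ are distinct, so $A(\lambda)$ is a singleton outside a countable set. Thus $A$ is constant on some progression $\lambda+\lambda_0\mathbb Z$. But its values near $+\infty$ and $-\infty$ are the inputs of $c'$ and $c$. Therefore $\lambda_0=0$.

Any two paths extend to paths with common end states, which gives (2). Any two paths can also be rerouted to common end states within their first and last $\ell$ stages. This gives the value of $\mu$. ∎

The next lemma is the main step of the converse.

**Lemma 4.** Suppose that a sequence of secondary codes allows User B to meet the requirement $\varepsilon_{\min}$. Let $X'$ be a conditionally independent copy of the codeword $X$ given $Y_1$, and let $\tau$ be a uniformly random stage. For each $k$, the distance from $(X-X')_{\tau+[k]}$ to $\mathcal K_k$ tends to zero in probability.

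*Proof.* Put $Y=Y_1-a_{21}X$, $Y'=Y_1-a_{21}X'$ and $D=Y'-Y=a_{21}(X-X')$. Let $\hat U_t(Y_1)$ be User B's estimates. Since $X$ is independent of the primary link, Lemma 1(b) gives

$$\mathbf E\big[\max_u p_\tau(u|Y)-p_\tau(\hat U_\tau|Y)\big]\to0.$$

The same holds for $Y'$, because $(X',Y_1)$ has the law of $(X,Y_1)$. Hence $\mathbf E\Delta_\tau(Y,Y')\to0$, where

$$\Delta_t(y,y')=\max_u p_t(u|y)+\max_u p_t(u|y')-\max_u\big[p_t(u|y)+p_t(u|y')\big]\ge0.$$

This quantity is zero exactly when $A_t(y)$ meets $A_t(y')$.

We may restrict $\tau$ to $[\sqrt N,N-\sqrt N]$. The laws of $(Y,Y')$, shifted by $\tau$, are tight in the product topology. Consider any limit along a subsequence. It is stationary, and both marginals are the stationary interference-free output. By the window approximation in Lemma 1, under the limit law $\Delta_t(Y,Y+D)=0$ almost surely for every $t$.

We next show that this identity survives local changes of $Y$. Let $f$ and $f_1$ be the densities of $Y$ and $Y_1$ at length $N$. The density of $(X,X',Y_1)$ is

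$$p(x)p(x')f(y-a_{21}x)f(y-a_{21}x')/f_1(y).$$

For a fixed vector $h$, the relative entropy of $(X,X',Y_1+h)$ with respect to $(X,X',Y_1)$ is therefore

$$2\,\mathbf E\ln\frac{f(Y)}{f(Y+h)}-\mathbf E\ln\frac{f_1(Y_1)}{f_1(Y_1+h)}\le\|h\|^2.$$

Indeed, the first expectation is at most $\|h\|^2/2$ by data processing from Gaussian noise, and the second is nonnegative.

Relative entropy is convex and lower semicontinuous. So in the limit, for each finitely supported $h$, the law of $(Y+h,D)$ is absolutely continuous with respect to that of $(Y,D)$. Almost surely, then,

$$\Delta_t(Y+h,Y+h+D)=0$$

for all $t$ and all finitely supported rational $h$. By continuity the same holds for real $h$.

On any finite interval, $Y+h$ can be given any prescribed value. By (L), $D$ is almost surely harmless. This holds for every subsequential limit, and $\mathcal K$ is linear, so the lemma follows. ∎

Put $\kappa=0$ for a GTC with one state, and $\kappa=1+2\ell M^\ell(1+2\log|\mathcal B|)$ otherwise.

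**Lemma 5.** Over $B$ consecutive blocks of $k$ stages, $X_1$ can be coupled with a sequence $\tilde X_1$ of independent stationary blocks so that the following holds. The difference $X_1-\tilde X_1$ lies in a fixed set of size at most $2^{\kappa B}$, with probability tending to one as $B\to\infty$.

*Proof.* With one state, take $\tilde X_1=X_1$. Otherwise start a fresh stationary path in each block. Couple it to the true path, and keep the two paths equal once they meet. Each group of $\ell$ stages produces a meeting with probability at least $M^{-\ell}$.

With probability tending to one, the meeting times sum to at most $T=2\ell M^\ell B$. There are at most $2^{T+B}$ choices for these times, and at most $|\mathcal B|^{2T}$ choices for the branches before the meetings. ∎

For $k$ stages of (1) with a stationary primary path, define

$$C^{(k)}=\frac1{nk}\sup\,\min\big\{I(X;Y_2),\ I(V;Y_1)+I(X;Y_2|V)\big\}. \tag{3}$$

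The supremum is over pairs $(V,X)$ that are independent of the primary path and the noises, have $X\in\mathcal X^k$ and $\mathbf E\|X\|^2\le nkP_2$, and in which $V$ determines the coset $X+\mathcal N_k$. For finite $\mathcal X$, the support lemma [11], applied within each coset, bounds the alphabet of $V$.

**Theorem 1.** For every primitive GTC and $\varepsilon=\varepsilon_{\min}$,

$$C_a=\lim_{k\to\infty}C^{(k)}.$$

If $\mathcal X$ is finite, then for every $k$,

$$-\frac{2\kappa}{nk}\le C_a-C^{(k)}\le\frac{2\kappa+2\mu\log|\mathcal X|}{nk}. \tag{4}$$

*Proof.* *Achievability.* We use superposition coding, as in [1, Theorem 2] and [3]. Over $B$ blocks, draw $2^{BR_0}$ cloud centres from the law of $V$. For each centre, draw $2^{BR_1}$ codewords from the law of $X$ given $V$. The power constraint is handled in the usual way [11].

Each receiver applies the information density threshold tests of the block-memoryless channel driven by $\tilde X_1$. It tries every correction of its output from the set in Lemma 5. With high probability, the true word passes for the true correction. The union bound over wrong words grows by a factor of at most $2^{\kappa B}$.

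Hence User B recovers the cloud centre, and User D the whole message, provided that

$$R_0<I(V;Y_1)-\kappa,\qquad R_1<I(X;Y_2|V)-\kappa,\qquad R_0+R_1<I(X;Y_2)-\kappa.$$

A layer whose bound is not positive is given rate zero. The total rate can approach $C^{(k)}-2\kappa/(nk)$.

In each block, User B subtracts $a_{21}$ times a representative of the decoded coset. If the centre is correct, the result is $Y+D$, where $D$ is harmless and depends only on the secondary message. User B chooses $\hat U_t\in A_t(Y+D)$.

By (G), except at $2m_0$ stages near the ends, this set is almost surely a single class. It is then contained in $A_t(Y)$. By Lemma 1(b), the error rate tends in probability to $\varepsilon_{\min}$.

*Converse for finite $\mathcal X$.* Cut the transmission into $B$ blocks $X_b$ of length $k$. By Lemma 4, the offset can be chosen so that $\Pr\{X_b-X_b'\notin\mathcal K_k\}\to0$ on average over $b$. Discarding the at most $2k$ remaining outputs changes the mutual informations below by $O(\log N)$.

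Let $G_b=X_b+\mathcal N_k$ and $G=(G_b)_b$. By Lemma 2, $G_b$ is determined by the coset $X_b+\mathcal K_k$ and the first and last $\mu$ symbols of $X_b$. Fano's inequality gives

$$H(G|Y_1)\le2\mu B\log|\mathcal X|+o(N).$$

If the secondary code has $M_2$ messages, then

$$\begin{aligned}\log M_2&\le I(X;Y_2)+o(N)\le H(G)+I(X;Y_2|G)+o(N)\\&\le I(G;Y_1)+I(X;Y_2|G)+2\mu B\log|\mathcal X|+o(N).\end{aligned}$$

Replace $X_1$ by $\tilde X_1$, and call the outputs $\tilde Y_i$. By Lemma 5, each mutual information changes by at most $H(X_1-\tilde X_1)\le\kappa B+o(N)$.

The new channel is block-memoryless, so we can follow the converse for degraded message sets [11, Ch. 8]. Put $V_b=(G,\tilde Y_{1,<b},\tilde Y_{2,>b})$. The Csiszár sum identity gives

$$I(G;\tilde Y_1)+I(X;\tilde Y_2|G)\le\sum_b\big[I(V_b;\tilde Y_{1,b})+I(X_b;\tilde Y_{2,b}|V_b)\big].$$

Also $I(X;\tilde Y_2)\le\sum_bI(X_b;\tilde Y_{2,b})$. Choose $b$ uniformly and set $V=(b,V_b)$, which determines the coset of $X_b$. Letting $N\to\infty$ and using compactness proves (4).

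*Converse for $\mathcal X=\mathbb R^n$.* By Lemma 2, an orthonormal basis of $\mathcal K_k^\perp$ extends to one of $\mathcal N_k^\perp$ by at most $2n\mu$ vectors. Take a randomly shifted grid of spacing $1/k$ in this basis. Let $G_b$ be the rounded projection of $X_b$ onto $\mathcal N_k^\perp$, and define $G_b'$ from $X_b'$ likewise.

Since $a_{21}(X-X')=Y'-Y$, we have $\mathbf E\|X_b-X_b'\|^2=O(k)$. By Lemma 4, for a suitable offset and grid shift, the coordinates of $G_b-G_b'$ in $\mathcal K_k^\perp$ vanish with average probability tending to one. Their second moments are bounded, so their average entropy vanishes. Each remaining coordinate has entropy $O(\log k)$. Thus

$$H(G|Y_1)\le\sum_bH(G_b-G_b')\le O(B\log k)+o(N).$$

The preceding argument now bounds the rate, up to $O(k^{-1}\log k)$, by the expression in (3) for a pair $(V,X)$ in which $V$ determines the rounded projection.

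Replace the projection of $X$ by its rounded value, and scale by $1-O(1/k)$ to restore the power constraint. The new pair is admissible in (3), and $X$ has moved by $O(k^{-1/2})$ in $L^2$. By Theorem C, each of the differential entropies $h(Y_i)$ and $h(Y_i|V)$ changes by $O(1)$. Hence $C_a\le C^{(k)}+O(k^{-1}\log k)$. ∎

**Corollary 1.** Let the GTC be observable and $\mathcal X$ finite, and let $\varepsilon=\varepsilon_{\min}$.

(a) If $|a_{21}|\ge1$, or if $\mathcal N_k=\{0\}$ for all $k$, then $C_a=C_L$.

(b) If $|a_{21}|\le1$, then $V$ in (3) may be taken to be the projection $\Pi X$ of $X$ onto $\mathcal N_k^\perp$.

(c) For a block code, $C_a=C^{(1)}$.

(d) From rational data, $C_a$ can be computed to any prescribed accuracy.

*Proof.* By (2), the component of the primary signal in $\mathcal N_k$ is constant. Given $\Pi X$, the two links are therefore AWGN channels on $\mathcal N_k$, with gains $a_{21}$ and $1$. One is a degraded version of the other, so

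$$I(V;Y_1)+I(X;Y_2|V)\le I(\Pi X;Y_1)+\max_iI(X;Y_i|\Pi X).$$

Equality holds with $V=X$ if $|a_{21}|\ge1$, and with $V=\Pi X$ if $|a_{21}|\le1$. This proves (b).

In both cases of (a), formula (3) reduces to $(nk)^{-1}\max\min_iI(X;Y_i)$. By the coupling in Lemma 5, fixing $s_0$ changes these informations by an amount bounded in $k$. So the limit is $C_L$.

Part (c) is (4) with $\kappa=\mu=0$. For (d), the space (2) and the constants in (4) are explicit, and (3) maximizes a computable continuous function over a rational polytope. ∎

### B. Non-trivial Interference Margin

It is natural to ask for an extension of Theorem 1 to all $\varepsilon>\varepsilon_{\min}$. We show that no computable extension exists. We first build a discrete channel on which near-optimal codes must describe a system of permutations. We then realize this channel by a GTC.

**Definition 4.** A *permutation test* consists of integers $1\le g\le d$, triples $(a_j,b_j,c_j)\in[g]^3$ for $g<j\le d$, and a nonempty family $\mathcal F$ of subsets of $[g]$. Permutations $\sigma_1,\dots,\sigma_g$ of a finite set *satisfy* a point $t$ if

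$$\sigma_{b_j}\sigma_{a_j}t=\sigma_{c_j}t\ \text{ for all }j,\qquad\{i:\sigma_it=t\}\in\mathcal F.$$

The test is *perfect* if some permutations of a nonempty set satisfy every point. It has *gap* $\lambda>0$ if every choice leaves at least a fraction $\lambda$ of the points unsatisfied.

Fix a test, an integer $L\ge2$ and a prime $Q$. Put

$$r=130d^2,\quad\delta=L^{-2},\quad\zeta=L^{4d+1},\quad\theta=\tfrac12\delta^{2d},\quad H^*=d(2\zeta+r)+2,$$

and write $\bar\imath=2d+1-i$. Note that $\zeta\theta=L/2$. Through Lemma 9, entropies and logarithms are to base $Q$.

*Input.* An input symbol consists of:

- a *flag* $F\subseteq[d]$ with $F\cap[g]\in\mathcal F$;
- *slots* $\xi_0,\dots,\xi_g\in\mathbb F_Q^2$, with first coordinates $\xi_i'$;
- for each $i\in[2d]$, a *body* in $\mathbb F_Q^{2\zeta}$ and a *private part* in $\mathbb F_Q^r$.

*Port* $i$ is the vector formed by its body and its *tag*. The tag consists of the private part and the slot data below, so it has dimension at most $r+3$.

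| Index | Slot data of port $i$ | Slot data of port $\bar\imath$ |
|---|---|---|
| $i\le g$ | $\xi_i$ | $\xi_0$ |
| $g<i\le d$ | $(\xi_{a_i},\xi'_{c_i})$ | $(\xi_0,\xi'_{b_i})$ |

Let $\mathcal P=[N]\times[2d]$ index the ports of an input word $X$. Port $s$ has value $X_s$ and tag $V_s$. The random choices below are independent. Those made at one stage form its channel state, which both receivers know.

*User D* sees the flag and the unerased ports. At each stage and for each $i\le d$, a variable $\omega$ is drawn uniformly from the multiples of $\theta$ in $[0,1)$.

- If $i\in F$, port $i$ is erased when $\omega<1/2$, and port $\bar\imath$ is erased otherwise.
- If $i\notin F$, port $i$ is erased when $\omega<\delta^i$, and port $\bar\imath$ when $\omega<\delta^{\bar\imath}$.

*User B* sees a hash $G_sX_s$ of each port, where $G_s$ is a uniformly random matrix with $\zeta$ rows. At each stage, with probability $1/Q$, one uniformly chosen port is *tested*. User B is then shown its tag, and errs unless it outputs the whole port.

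**Lemma 6.** If the test is perfect, there is an input law on blocks of some finite length with the following properties. User D's mutual information per stage is at least $H^*-d(2\zeta+r+3)\delta^{2d+1}$. User B errs at a stage only on an event of the channel states that has probability at most $2/Q^2$.

*Proof.* Index the stages by the points of a perfect system of permutations, and put $\sigma_j=\sigma_{a_j}$ for $j>g$. Set $F_t=\{i:\sigma_it=t\}$. Draw the slots $\xi_{t,0}$ independently and uniformly, and put $\xi_{t,i}=\xi_{\sigma_it,0}$.

Pair port $(t,i)$ with port $(\sigma_it,\bar\imath)$. The relations ensure that their slot data agree. Give each pair a common uniform body and private part, independently of everything else. The entropy per stage is $H^*$.

Both ports of a pair are erased with probability $0$ or $\delta^{2d+1}$, which gives the information bound. For a tested port, User B has the tag and $2\zeta$ uniformly random linear equations in the body. They are singular with probability at most $2/Q$. ∎

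The converse needs a variant of the level-one inequality for functions of random sets; see [12] for such arguments. A *$p$-random* set contains each element independently with probability $p$.

**Lemma 7.** Let $0<q\le1/2$ and $p=q^6$. Let $T'$ be a $q$-random subset of $\mathcal P$, and let $T$ be a $(p/q)$-random subset of $T'$. Suppose that $0\le f\le1$ and $\mathbf Ef(T)=p/2$. Then at least one of the following holds:

(i) $\mathbf E[f(T)\mid j\in T]\ge q^3$ for some $j$;

(ii) $\mathbf E[f(T)\mid T']\ge p/4$ with probability at least $1-17q$.

*Proof.* Suppose that (i) fails, and put $\alpha=p/2$. The degree-one part of $f$ in its orthogonal expansion is $f_1=\sum_j\beta_j(1_{j\in T}-p)$, with $|\beta_j|\le2q^3$. Let $W=\mathbf Ef_1^2$, so that $W\le\alpha$. Hölder's inequality gives

$$W^4=(\mathbf Eff_1)^4\le\alpha^3\mathbf Ef_1^4\le\alpha^3(3W^2+4q^6W).$$

Hence $W\le2\alpha q^2$.

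Conditioning on $T'$ multiplies the squared norm of the degree-$m$ part by at most $(p/q)^m$, and preserves orthogonality between degrees. Therefore

$$\operatorname{Var}\mathbf E[f|T']\le q^5W+q^{10}\alpha\le\alpha^2(4q+2q^4).$$

Chebyshev's inequality gives (ii). ∎

For the converse, let each receiver also be told the input at a set of *leaked* stages. This set is independent of the input and the channel states, and has expected size at most $4N/Q$. Call a sequence of random input words *good* if User D recovers $X$ with vanishing error probability and User B's average error probability is at most $6/Q^2$.

In Lemmas 8 and 9, $o(N)$ denotes a term at most $\eta(Q)N$ for large $N$. Here $\eta$ depends only on the test and $L$, and tends to zero as $Q\to\infty$. Constants in $O(\cdot)$ depend only on $d$.

Let $\mathbf G$ collect the hash matrices, and let $\Phi$ collect the matrices and the hashes. All random sets are generated from $X$ and fresh randomness, independently of $\mathbf G$. For such a set $A$, the symbol $X_A$ denotes $A$ together with its port values. Any such set has entropy at most $|\mathcal P|\log2=o(N)$. We write $E$ for a set that has, given $X$, the law of the erased set.

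**Lemma 8.** Let $X$ be good. For each word $x$ and port $s$, let $C_x(s)$ be a set of at most two ports that contains $s$ and satisfies $\Pr\{C_x(s)\subseteq E\mid X=x\}\ge\theta$. Then there are maps $\pi_x:\mathcal P\to\mathcal P$ with $\pi_x(s)\notin C_x(s)$ such that, for every random set $A$,

$$H\big(X_{\pi_X^{-1}(A)}\,\big|\,X_A,\Phi\big)\le O(N/L)+o(N). \tag{5}$$

*Proof.* *Step 1: Consequences of decoding.* The erasure variables, the choices of tested ports, their tags, and the leaked data have total entropy $o(N)$. Fano's inequality at User D therefore gives

$$H(X|X_{E^c})=o(N). \tag{6}$$

For each $s$, run User B's decoder with the test choice at the stage of $s$ replaced by a test of $s$. This estimates $X_s$ from $V_s$, $\Phi$ and the low-entropy data just listed. Each port is tested with probability $1/(2dQ)$, so the expected number of wrong estimates is at most $12dN/Q$. Describing their positions and correct values costs $o(N)$. Thus, for every random set $A$,

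$$H(X_A|V_A,\Phi)=o(N),\qquad H(X_A|\Phi)\le(r+3)\mathbf E|A|+o(N). \tag{7}$$

*Step 2: Closure.* We use an entropy analogue of the rank formula for generic subspaces [13]. Let $\mathrm{cl}_x(T)$ be a set $S\supseteq T$ that maximizes $P_S(x_S)Q^{-\zeta|S^c|}$, where $P_S$ is the law of the ports in the fixed set $S$. Define

$$e(A)=H(X_A)+\zeta\mathbf E|A^c|-H(\Phi|\mathbf G).$$

The hashes on $A$ are functions of $X_A$ and $\mathbf G$, so $e(A)\ge H(X_A|\Phi)\ge0$. Submodularity of entropy then gives

$$e(A\cup A')\le e(A)+e(A')+o(N).$$

Fix $x$ and $T$. Consider the probability that an independent copy of $X$ agrees with $x$ on $T$ and has the same hashes. A port where the two words differ has equal hashes with probability $Q^{-\zeta}$. So the average of this probability over $\mathbf G$ is at most

$$\sum_{S\supseteq T}P_S(x_S)Q^{-\zeta|S^c|}.$$

This sum is at most $2^{|\mathcal P|}$ times its largest term.

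Now let $T$ be random and $S=\mathrm{cl}_X(T)$. The inequalities of Jensen and Gibbs give

$$H(X_T,\Phi|\mathbf G)\ge\mathbf E\big[-\log P_S(X_S)+\zeta|S^c|\big]-o(N)\ge H(X_S)+\zeta\mathbf E|S^c|-o(N).$$

Together with $H(X_S|\Phi)\le e(S)$, this yields

$$e(S)\le H(X_T|\Phi)+o(N),\qquad H(X_S|X_T,\Phi)=o(N). \tag{8}$$

*Step 3: Covering.* Put $q=1/L$ and $p=q^6$. Colour the ports independently and uniformly with $1/p$ colours, and let $T_1,\dots,T_{1/p}$ be the colour classes. Let

$$S^*=\bigcup_i\mathrm{cl}_X(T_i\setminus E).$$

By (7), (8) and subadditivity, $e(S^*)\le(r+3)|\mathcal P|+o(N)$. On the other hand, $S^*\supseteq E^c$. So (6) and $H(\Phi|\mathbf G)\le H(X)$ give $e(S^*)\ge\zeta\mathbf E|\mathcal P\setminus S^*|-o(N)$.

Call $s$ *exceptional* for $x$ if $\Pr\{s\notin S^*\mid X=x\}>\theta/2$. Since $\zeta\theta=L/2$, the expected number of exceptional ports is $O(N/L)+o(N)$.

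For a port that is not exceptional, define

$$f(T)=\Pr\{s\in\mathrm{cl}_x(T\setminus E)\mid X=x,\ C_x(s)\subseteq E\}.$$

Under this conditioning, $s\in S^*$ with probability at least $1/2$. By the union bound, $f$ has mean at least $p/2$ on $p$-random sets. Scale $f$ down to mean $p/2$ and apply Lemma 7.

In case (i), put $\pi_x(s)=j$. The function $f$ ignores the ports in $C_x(s)$, and $p/2<q^3$, so $j\notin C_x(s)$. In all other cases choose any $\pi_x(s)\notin C_x(s)$.

*Step 4: Inference.* Independently of $(X,A)$, draw a $q$-random set $T'$ and $q^{-5}$ independent $p$-random sets $T_i'$. By (7), revealing all their ports costs $O(N/L)+o(N)$.

A *trial* chooses a set $T$ of known ports and a fresh copy of $E$, and reveals the ports in $\mathrm{cl}_X(T\setminus E)$. By (8), it costs $o(N)$. Perform $\lceil2/(\theta pq^4)\rceil$ independent trials of each of the following kinds:

- $T$ is a $(p/q)$-random subset of $T'$;
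- for each $i$, $T$ is the union of $T_i'\setminus A$ and a fresh $p$-random subset of $A$.

The number of trials does not depend on $Q$ or $N$.

Fix $x$, $A$ and a non-exceptional port $s$ with $\pi_x(s)\in A$. In case (ii), with probability at least $1-17q$ over $T'$, each trial of the first kind reveals $s$ with probability at least $\theta p/4$.

In case (i), the variable $\mathbf E[f(T)\mid T_i',\,j\in T]$ has mean at least $q^3$, because $j\in A$. It is therefore at least $q^3/2$ with probability at least $q^3/2$. This happens for some $i$, except with probability $(1-q^3/2)^{q^{-5}}\le q$. Each trial for that $i$ reveals $s$ with probability at least $\theta pq^3/2$.

In either case $s$ is missed with probability at most $18q$. Reveal the missed and exceptional ports, using (7). This proves (5). ∎

**Lemma 9.** If the test has gap $\lambda$ and $X$ is good, then

$$H(X)\le\Big(H^*-\frac\lambda{16d}\Big)N+O(N/L)+o(N).$$

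*Proof.* *Step 1: Extracting permutations.* Fix a word $x$ and omit it from the notation. Call two distinct ports *safe* if they are both erased with probability less than $\theta$. By the erasure rule, there are exactly two kinds of safe pairs:

- a couple $\{(t,i),(t,\bar\imath)\}$ with $i\in F_t$;
- two unflagged ports that do not form a couple and whose indices sum to at least $2d+1$.

Here ports $(t,i)$ and $(t,\bar\imath)$ are called flagged when $i\in F_t$.

Apply Lemma 8 with $C(s)=\{s\}$ to obtain $\pi$. Apply it again to obtain $\pi'$, now with $C(s)=\{s,\pi s\}$ if this pair is unsafe and $C(s)=\{s\}$ otherwise.

Call $s$ *paired* if $\pi\pi s=s$ and $\{s,\pi s\}$ is safe. Let $m$ be the number of unpaired ports. For each unpaired $s$, the list $\pi s,\pi\pi s,\pi's$ contains two distinct ports other than $s$. Call two such ports its *ancestors*.

The average index over all ports is $d+\frac12$. Hence at most $dm$ of the pairs $\{s,\pi s\}$ of paired ports have index sum greater than $2d+1$. The others have the form $\{(t,i),(t',\bar\imath)\}$ with $i\le d$, and we call them *proper*. For each proper pair put $\sigma_it=t'$, and extend each $\sigma_i$ to a permutation of $[N]$.

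Call a stage *bad* if one of its ports lies in no proper pair. There are at most $(2d+1)m$ bad stages. At any other stage, the list of safe pairs shows that $\{i:\sigma_it=t\}=F_t$. By the gap, there are at least $\lambda N-(2d+1)m$ *failures*, meaning pairs $(t,j)$ with $\sigma_{b_j}\sigma_{a_j}t\ne\sigma_{c_j}t$.

*Step 2: Rules of description.* We describe $x$, given $\Phi$, in a bounded number of rounds. A round does one of the following:

- it reveals some field elements, at cost one each;
- it infers the ports whose tags are known;
- it infers each $s$ for which $\pi s$ or $\pi's$ is known.

The flags and the positions used in each round have entropy $o(N)$. By (5), (7) and the chain rule, $H(X|\Phi)$ is at most the expected cost plus $O(N/L)+o(N)$.

*Step 3: Slots and paired ports.* First reveal all slots at bad stages, at cost at most $2(g+1)(2d+1)m$.

From then on, the slot data of either of the ports $(t,i)$ and $(\sigma_it,\bar\imath)$ yield those of the other. If the pair is proper, we reveal one private part at cost $r$ and infer both ports. Otherwise both stages are bad and nothing is needed. No pair is paid for twice.

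The *class* of a stage $v$ consists of the slot $\xi_{v,0}$ and the slots $\xi_{\sigma_i^{-1}v,i}$ for $i\le g$. Any one slot yields its whole class. Apart from private parts, a class can thus be learned at cost $2$.

Consider a failure $(t,j)$, and write $(a,b,c)=(a_j,b_j,c_j)$ and $t'=\sigma_jt$. The data $(\xi_{t,a},\xi'_{t,c})$ and $(\xi_{t',0},\xi'_{t',b})$ yield each other. They involve the classes of

$$\alpha=\sigma_at,\qquad\gamma=\sigma_ct,\qquad t',\qquad\beta=\sigma_bt'.$$

One of these classes can be learned at cost $1$ once the others are known:

- If $\alpha\ne t'$, reveal $\xi'_{t',b}$ and infer $\xi_{t,a}$. This gives the class of $\alpha$.
- If $\alpha=t'\ne\gamma$, then $\beta\ne\gamma$ because the relation fails. Infer $\xi'_{t,c}$ and reveal the other coordinate of $\xi_{t,c}$. This gives the class of $\gamma$.
- If $\alpha=t'=\gamma$, then $\beta$ differs from all three. Infer $\xi'_{t',b}$ and reveal the other coordinate. This gives the class of $\beta$.

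Each stage occurs in at most $4d$ of these quadruples. We can therefore choose a fraction $1/(16d)$ of the failures with disjoint quadruples. Learn the cheap class of each chosen failure after all the other classes. The total cost of the slots is then at most

$$2N-\frac{\lambda N}{16d}+\big(2(g+1)(2d+1)+1\big)m\le2N-\frac{\lambda N}{16d}+13d^2m.$$

Reveal one private part for each pair not yet used. All paired ports are now known, and their private parts have cost $r(2dN-m)/2$ in total.

*Step 4: Unpaired ports.* Give these ports independent uniform levels in $[8]$, and treat the levels in increasing order. A port with a paired ancestor, or an ancestor of lower level, is inferred in two rounds. Otherwise reveal its private part. This is needed with probability at most $\frac18\sum_{l=1}^8(l/8)^2<0.4$.

Since $r=130d^2$, the expected total cost is at most

$$(dr+2)N-\frac{\lambda N}{16d}+(13d^2-0.5r+0.4r)m=(dr+2)N-\frac{\lambda N}{16d}.$$

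Finally, $H(X)\le2d\zeta N+H(X|\Phi)$. ∎

**Theorem 2.** Fix $a_{12}=1$, $a_{21}=2/3$ and any $\varepsilon_0>0$. Consider instances with rational data that consist of a primitive observable GTC, a finite alphabet $\mathcal X$, a power $P_2$, and a requirement $\varepsilon\in(\varepsilon_{\min},\varepsilon_0)$. The set of true statements "$C_a<R$", with $R$ rational, is not recursively enumerable. In particular, no algorithm computes $C_a$ to a prescribed accuracy on these instances.

*Proof.* *Step 1: The construction.* Represent the state of the discrete channel by a uniform element $j$ of a finite set $\mathcal J$. Let $f_B(j,x)$ and $f_D(j,x)$ be the two observations. Let $h(j,x)$ be the tested port, or a constant if there is no test. Encode all three by binary words of one length $\nu$. Put $n=1+3\nu|\mathcal J|$ and $K=3nQ$, and let $\Gamma$ be a large integer.

The secondary signal for $x$ is zero in coordinate $0$. For every $j$ it has three groups of $\nu$ coordinates, which carry $3\Gamma$ times the bits of $f_B(j,x)$, $f_D(j,x)$ and $h(j,x)$. These signals form $\mathcal X$, and they determine $x$. Choose $P_2$ so large that the power constraint is inactive.

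A trellis state is a list of $Q^4$ *keys* in $\mathbb Z_K^{n-1}$. A primary input is a tuple $(j,v,w,\rho,k)$, where

$$j\in\mathcal J,\qquad v\in\mathbb Z_K^\nu,\qquad w\in\mathbb Z_K^{n-1},\qquad\rho\in\mathbb Z_{Q^2},$$

and $k$ is a list of $Q^4$ keys. If $\rho=0$, the next state is $k$, and we call the stage a *refill*. Otherwise the first key is dropped and a zero key is appended.

The *mask* $z\in\{0,\dots,K-1\}^{n-1}$ equals $v$ on the group of $h(j,\cdot)$. Elsewhere it equals $w$ plus the first key, modulo $K$. The primary signal is $3\Gamma z$ on the group of $f_B(j,\cdot)$, $2\Gamma z$ on the group of $f_D(j,\cdot)$, and $\Gamma z$ on all other groups.

Coordinate $0$ of the primary signal is an injective rational function of $(j,w,\rho,k)$. Its values are at least $\Gamma$ apart, except that the refill values with a common $(j,w)$ lie in one interval of length $1/Q$.

This GTC is primitive with $\ell=1$. Its signal determines its input, and the last $Q^4$ inputs determine its state, so it is observable. The mask is uniform from every state, so all states emit the same average energy.

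Consider a coordinate with secondary bit $\beta$ and primary signal $\alpha\Gamma z$. Without noise, Users B and D receive

$$\Gamma(\alpha z+2\beta)\qquad\text{and}\qquad\Gamma(\alpha z+3\beta). \tag{9}$$

User B can read $\beta$ when $\alpha=3$, and User D can read it when $\alpha=2$. In every other case the received value is $\alpha\Gamma$ times a translate of $z$ by an integer between $0$ and $3$.

Take $\varepsilon=5/Q^2$, using only primes $Q$ for which $\varepsilon<\min\{\varepsilon_0,1\}$. Let $\eta_0$ be the probability that some noise sample of a stage has magnitude at least $\Gamma/2$. Choose $\Gamma$ by Chebyshev's inequality so that $2\eta_0\le Q^{-2}$ and $2\eta_0(\nu+\log|\mathcal J|)\le1$. Without interference, rounding fails only at refills and at stages with large noise. Hence $\varepsilon_{\min}<\varepsilon$. Define

$$nR^*=\big(H^*-d(2\zeta+r+3)\delta^{2d+1}\big)\log Q-2.$$

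*Step 2: A perfect test gives $C_a\ge R^*$.* Draw a random code from independent blocks with the law of Lemma 6. By rounding, each receiver obtains $j$ and its discrete observation, except at stages with large noise.

With high probability there are at most $2\eta_0N$ such stages. User D tries all corrections of that many stages, as in the proof of Theorem 1. This costs at most two bits per stage.

Once User B knows $h(j,x)$, it recovers $v$ from (9). It reads the rest of the input from coordinate $0$. It can err only at a refill, on large noise at the stage or at the partner stage of the tested port, or on the event in Lemma 6. These events have total probability at most $4/Q^2$, and they are independent between blocks. So the requirement $\varepsilon$ is met.

*Step 3: Accessible codes are good.* We show that each receiver of the discrete channel, given leaked stages, can simulate the corresponding Gaussian receiver.

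At a refill, the possible laws of the output in coordinate $0$ are unit Gaussians whose means differ by at most $1/Q$. They share a common component of weight $1-1/Q$. Call the refill *disclosed* if the output is drawn from the remaining component. The keys of an undisclosed refill are uniform and independent of all outputs in coordinate $0$.

Leak a stage if its key does not come from an undisclosed refill. After the first $Q^4$ stages, this has probability at most $(1-Q^{-2})^{Q^4}+1/Q\le2/Q$. At all other stages the masks are independent and uniform, even given the variables $(j,w,\rho)$ and the outputs in coordinate $0$.

In each coordinate that the receiver cannot read, the translated mask lies in $\{3,\dots,K-1\}$ with probability $1-3/K$, whatever the bit. It is uniform there. Leak also each stage at which some such coordinate falls outside this range. This has probability at most $3n/K=1/Q$. The leaked set is independent of the secondary input and of the states $j$.

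At a stage that is not leaked, the noiseless output can be generated from $j$ and the discrete observation. At a leaked stage it can be generated from $x$. Adding noise completes the simulation.

User B's simulator knows the noiseless value $v+2h(j,x)$. A correct estimate of the primary input thus gives a correct estimate of the tested port. So the codewords of any code sequence with an accessible rate are good.

If the test has gap $\lambda$, Lemma 9 and Fano's inequality now give

$$\frac{nC_a}{\log Q}\le H^*-\frac\lambda{16d}+O(1/L)+\eta(Q),\qquad\text{whereas}\qquad\frac{nR^*}{\log Q}\ge H^*-O(1/L)-\frac2{\log Q}.$$

Taking $L$ large and then $Q$ large gives $C_a<R^*$.

*Step 4: The reduction.* Given a Turing machine, compute the test of Theorem B. If the machine halts, then $C_a\ge R^*$ for every $(L,Q)$. If it does not halt, then $C_a<R<R^*$ for some $(L,Q)$ and some rational $R$.

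The instance and $R^*$ are computable from the test, $L$ and $Q$. An enumeration of the true statements "$C_a<R$" would therefore enumerate the machines that do not halt, which is impossible. ∎

**Remark.** Theorem 2 rules out more than finite-letter formulas. No computable sequence of upper bounds converges to $C_a$ on all these instances, however slowly.

## IV. The Evaluation for Particular Codes

Let $\varepsilon=\varepsilon_{\min}$ and let $\mathcal X$ be finite. The five GTCs studied in [1] are primitive and observable.

**Example 1.** Consider uncoded BPSK, the $[8,4,4]$ extended Hamming code, and the convolutional codes with generators

$$[\,1+D^2\quad1+D+D^2\,]\qquad\text{and}\qquad[\,1+D\quad1+D^2\quad1+D+D^2\,].$$

In each case the code bits are distinct nonzero linear forms in the inputs. They are therefore unbiased and pairwise independent, and $\langle d,X_1\rangle$ has variance $P_1\|d\|^2$.

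By (2), $\mathcal N_k=\{0\}$. Corollary 1 gives $C_a=C_L$ for all powers and all gains with $a_{21}\ne0$. As $a_{21}\to0$, the accessible capacity tends to zero, while $C_U$ does not change.

**Example 2.** For the repetition code of length two, $\mathcal N_1$ is spanned by $(1,-1)$. If $|a_{21}|\ge1$, then $C_a=C_L$. If $|a_{21}|\le1$, let $V$ be the sum of the two coordinates of $X$. Then

$$C_a=\frac12\max_{p(x):\,\mathbf E\|X\|^2\le2P_2}\min\big\{I(X;Y_2),\ I(V;Y_1)+I(X;Y_2|V)\big\}.$$

With BPSK signalling, the words $\pm\sqrt{P_2}\,(1,-1)$ give a positive rate that does not depend on the gains. In contrast, $C_L\le\frac12\log(1+a_{21}^2P_2)$. So the lower bound of [1] is not tight for this code when $|a_{21}|$ is small.

## V. Conclusion

Without interference margin, the accessible capacity of every primitive GTC is given by Theorem 1. For observable GTCs and finite alphabets it can be computed to any accuracy. Once a margin is allowed, it is uncomputable on the same class. Theorem 1 does not cover periodic or reducible trellises. The GTCs in Theorem 2 are very large, so a formula for all margins may still exist for a particular small code, such as uncoded BPSK.

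## Appendix: External Theorems

**Theorem A** (Wilkie [14]). Every subset of $\mathbb R$ that is first-order definable, with parameters, in $(\mathbb R,+,\cdot,<,\exp)$ is a finite union of points and intervals.

**Theorem B** ([7, Theorems 7.3–7.4], [8, Theorem 2.31]). An algorithm maps each Turing machine to a permutation test that is perfect if the machine halts and has a positive gap otherwise.

In [7], a point passes according to which words from a finite list fix it. To obtain the form of Definition 4, introduce a generator for the identity, for each inverse, and for each prefix of each word. Link these by relations $\sigma_b\sigma_a=\sigma_c$. If the relations fail at a fraction $\eta$ of the points, each new generator agrees with its word outside a fraction $O(\eta)$. Both alternatives are therefore preserved. If no pattern is allowed at all, output any fixed test with a positive gap.

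**Theorem C** (Polyanskiy and Wu [15, Propositions 1 and 2]). Let $Z$ be standard Gaussian in $\mathbb R^m$ and independent of the square-integrable vectors $(S,S')$. For an absolute constant $c$,

$$|h(S+Z)-h(S'+Z)|\le c\,\big(\sqrt m+\|S\|_{L^2}+\|S'\|_{L^2}\big)\,\|S-S'\|_{L^2}.$$

By the Cauchy–Schwarz inequality, the same bound holds for entropies conditioned on a variable $V$, if $Z$ is independent of $(V,S,S')$.
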